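\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\Lc}{\mathcal{L}}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{Indiscernible extraction from higher-arity definability of types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of Hanson's indiscernible extraction theorem for theories with bounded $k$-splitting. We show that bounded $k$-splitting is equivalent to a $k$-ary form of definability of types. Along a $k$-end-homogeneous sequence, this turns any formula in more than $k$ terms into a Boolean combination of formulas in fewer terms, so every formula is eventually constant. The same argument gives Watson's extension of the theorem from $k$-ineffable to weakly compact cardinals.
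\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Hanson}, Hanson defined \emph{bounded $k$-splitting} (Definition~\ref{defn:splitting}), a property of theories that is equivalent to stability for $k=1$ and becomes weaker as $k$ grows. His main theorem \cite[Thm.~3.1]{Hanson} is an analog of Shelah's extraction theorem for stable theories \cite[Thm.~I.2.8]{Shelah}. It says that in a theory $T$ with bounded $k$-splitting, a sequence of $\gamma$-tuples whose length is a $k$-ineffable cardinal $\mu>|T|+|B|+|\gamma|$ has a $B$-indiscernible subsequence of length $\mu$. Watson \cite[Thm.~3.1]{Watson} has since shown that it is enough for $\mu$ to be weakly compact. The purpose of this paper is to give a simpler proof of these results (Theorems~\ref{thm:main} and~\ref{thm:weakly-compact}).

Both earlier proofs look for a small set over which the types of $k$-tuples from the sequence do not $k$-split. Both depend on a bound for the size of such a set \cite[Prop.~2.7]{Hanson}, obtained by building a splitting chain of length $(|T|+|\gamma|)^+$, thinning it to a single formula, and stretching it. Hanson then applies $k$-ineffability twice, first to get a $k$-end-homogeneous subsequence and then to make the small set independent of the $k$-tuple. Watson, whose proof is the closest to ours, replaces the first application with a ramification tree and an induction on arity. He replaces the second with the limit type of the subsequence \cite[Lem.~2.4]{Watson}.

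We start from a different feature of stable theories, definability of types.

\begin{fact}[{Shelah \cite[Sec.~II.2]{Shelah}}]\label{fact:definable}
  If $T$ is stable, then for any tuple $c$, set $A$, and formula $\varphi(y,x)$, there is a formula $\theta(y)$ with parameters in $A$ such that $\varphi(b,c)\leftrightarrow\theta(b)$ holds for all $b$ from $A$.
\end{fact}

To see why this is relevant, suppose that each term of a sequence has the same type over its predecessors as a fixed tuple $c$, and let $A$ be the set of all terms. For increasing indices beyond the parameters of $\theta$,
\[
  \varphi(a_{i_0},\dots,a_{i_{n-1}},a_{i_n})\iff\varphi(a_{i_0},\dots,a_{i_{n-1}},c)\iff\theta(a_{i_0},\dots,a_{i_{n-1}}).
\]
One variable has disappeared. After finitely many such steps none are left, so $\varphi$ is eventually constant along the sequence.

This argument works for every $k$. The required version of Fact~\ref{fact:definable} is Lemma~\ref{lem:definable}, which appears to be new for $k>1$ and follows from the definition by one use of saturation. It is the only step in which splitting occurs. We need no splitting chain, no estimate on the size of a non-splitting base, no common base for different $k$-tuples, and no tree. Beyond basic model theory and set theory, the only result quoted in the proof of Hanson's theorem is that $k$-ineffable cardinals are regular.

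Several ingredients are borrowed. Lemma~\ref{lem:limit} is a shortened form of \cite[Prop.~1.3]{Hanson} combined with Watson's passage to the limit type. Separating the last $k$ terms of a tuple from the others is also how the induction in \cite[Prop.~2.2]{Hanson} proceeds. Working in a saturated extension of a pair $(M,A)$ is a standard device, which we take from Chernikov and Simon's construction of honest definitions \cite{ChernikovSimon}.\footnote{For a higher-arity version of strong honest definitions, in the setting of distality, see \cite{Tong}.} The coloring in Theorem~\ref{thm:weakly-compact} is the familiar one for producing diagonal indiscernibles, as in \cite{ParisHarrington}.

Throughout, $1\leq k<\omega$, $T$ is a complete $\Lc$-theory, $|T|=|\Lc|+\aleph_0$, and parameters come from a sufficiently large monster model. An $\Lc(A)$-formula is a formula with parameters in $A$.

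\section{$k$-ineffability and limit types}

We identify a set $u\in[X]^n$ of ordinals with its increasing enumeration and write $a_u$ for $a_{u_0}\dots a_{u_{n-1}}$. We write $i<u$ for $i<\min u$ and $s<u$ for $\max s<\min u$.

\begin{defn}[{Baumgartner \cite{Baumgartner}}]\label{defn:ineffable}
  An uncountable cardinal $\mu$ is \emph{$k$-ineffable} if, whenever a set $f(u)\subseteq\min u$ is given for each $u\in[\mu]^k$, there is a stationary $Y\subseteq\mu$ such that $f(u)$ and $f(v)$ agree below $\min(u\cup v)$ for all $u,v\in[Y]^k$.
\end{defn}

Such a cardinal is regular, and indeed strongly inaccessible \cite[Lem.~10]{Friedman}.

Given a set $B$ and a sequence $(a_i)_{i<\mu}$ of $\gamma$-tuples, let $A_i$ consist of $B$ and all coordinates of the $a_j$ with $j\leq i$, and let $A=\bigcup_{i<\mu}A_i$. We write $x=x_0\dots x_{k-1}$ for a list of $k$ disjoint $\gamma$-tuples of variables, which we call \emph{blocks}. The following lemma gives a $k$-end-homogeneous subsequence together with its limit.

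\begin{lem}\label{lem:limit}
  Let $\mu>|T|+|B|+|\gamma|$ be $k$-ineffable and let $(a_i)_{i<\mu}$ be a sequence of $\gamma$-tuples. There are a stationary $X\subseteq\mu$ and a tuple $c=c_0\dots c_{k-1}$ such that
  \begin{equation}\label{eq:limit}
    a_u\equiv_{A_i}c\qquad\text{whenever }i\in X,\ u\in[X]^k,\text{ and }i<u.\tag{$*$}
  \end{equation}
\end{lem}
\begin{proof}
  List the $\Lc(A)$-formulas in $x$ as $(\psi_\xi)_{\xi<\mu}$, allowing repetitions. Let $Y$ be given by Definition~\ref{defn:ineffable} for
  \[
    f(u)=\{\xi<\min u:\psi_\xi(a_u)\text{ holds}\}.
  \]
  There are fewer than $\mu$ formulas in $x$ over $A_i$, so each of them is listed before some stage $g(i)<\mu$. Let $X$ be the intersection of $Y$ with the club of ordinals closed under $g$. If $u,v\in[X]^k$ lie above $i$, then $g(i)<\min(u\cup v)$, so $a_u\equiv_{A_i}a_v$. Call this common type $p_i$. The $p_i$ form an increasing chain, and we let $c$ realize their union.
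\end{proof}

\section{Bounded $k$-splitting and definability of types}

For $c=c_0\dots c_{k-1}$ and $\ell<k$, let $c_{\neq\ell}$ be the result of deleting $c_\ell$ from $c$. In this section $A$ is an arbitrary set of parameters.

\begin{defn}[{Hanson \cite[Defs.~2.1 and 2.3]{Hanson}}]\label{defn:splitting}
  The type $\tp(c_0;\dots;c_{k-1}/A)$ \emph{$k$-splits} over $C\subseteq A$ if $\varphi(b,c)\wedge\neg\varphi(b',c)$ holds for some $\Lc$-formula $\varphi$ and some finite tuples $b,b'$ from $A$ with $b\equiv_{Cc_{\neq\ell}}b'$ for all $\ell<k$.

  $T$ has \emph{bounded $k$-splitting} if there is a cardinal $\lambda$ with the following property: for every set $A$ and all tuples $c_0,\dots,c_{k-1}$ of a common finite length, $\tp(c_0;\dots;c_{k-1}/A)$ fails to $k$-split over some $C\subseteq A$ with $|C|<\lambda$.
\end{defn}

\begin{defn}
  A formula $\theta(y,x_0,\dots,x_{k-1})$, possibly with parameters, is \emph{reduced} if it is a Boolean combination of formulas each of which omits at least one of the blocks $x_0,\dots,x_{k-1}$.
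\end{defn}

For $k=1$ a reduced formula does not mention $x$ at all, so the conclusion of the next lemma is that of Fact~\ref{fact:definable}.

\begin{lem}\label{lem:definable}
  Suppose that $T$ has bounded $k$-splitting. For any set $A$, any $\gamma$-tuples $c_0,\dots,c_{k-1}$, and any $\Lc(A)$-formula $\varphi(y,x)$, there is a reduced $\Lc(A)$-formula $\theta(y,x)$ such that $\varphi(b,c)\leftrightarrow\theta(b,c)$ holds for all $b$ from $A$.
\end{lem}
\begin{proof}
  Since $\varphi$ uses finitely many variables, we may assume that $y$ and $\gamma$ are finite. We may also assume that $\varphi$ has no parameters, by treating them as further $y$-variables and substituting them back at the end.

  Let $\lambda$ be an infinite cardinal as in Definition~\ref{defn:splitting}. Take a model $M\supseteq Ac$, name $A$ by a new predicate $P$, and let $(M',A')$ be a $\lambda$-saturated elementary extension of $(M,A)$. Choose $C\subseteq A'$ with $|C|<\lambda$ over which the $\Lc$-type $\tp(c_0;\dots;c_{k-1}/A')$ does not $k$-split. Then
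  \[
    \{y\in P,\ y'\in P,\ \varphi(y,c),\ \neg\varphi(y',c)\}\cup\{\psi(y,c)\leftrightarrow\psi(y',c):\psi\text{ a reduced }\Lc(C)\text{-formula}\}
  \]
  has no realization in $(M',A')$, since a realization would witness $k$-splitting over $C$. By saturation, some finite subset has no realization. So there are finitely many reduced $\Lc(C)$-formulas whose truth values at $(b,c)$ determine that of $\varphi(b,c)$, for $b$ from $A'$. Some Boolean combination of them therefore agrees with $\varphi$ at all such $(b,c)$. Write this reduced formula as $\theta(y,x,d)$, where $d$ lists its parameters. We have
  \[
    (M',A')\models(\exists z\in P)(\forall y\in P)\bigl(\varphi(y,c)\leftrightarrow\theta(y,c,z)\bigr).
  \]
  As $c$ lies in $M$, the same holds in $(M,A)$, so $d$ can be replaced by a tuple from $A$.
\end{proof}

\section{Indiscernible extraction at $k$-ineffable cardinals from definability of types}

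\begin{thm}[{Hanson \cite[Thm.~3.1]{Hanson}}]\label{thm:main}
  Suppose that $T$ has bounded $k$-splitting. Let $\mu>|T|+|B|+|\gamma|$ be $k$-ineffable and let $(a_i)_{i<\mu}$ be a sequence of $\gamma$-tuples. Then $(a_i)_{i\in Z}$ is indiscernible over $B$ for some stationary $Z\subseteq\mu$. In particular, $|Z|=\mu$.
\end{thm}
\begin{proof}
  Take $X$ and $c$ from Lemma~\ref{lem:limit}, and recall that $A=\bigcup_{i<\mu}A_i$. Say that an $\Lc(A)$-formula $\varphi$ in $n$ blocks is \emph{constant above} $i\in X$ if $\varphi(a_t)$ has the same truth value for all $t\in[X]^n$ with $i<t$.

  \begin{claim}
    For each $n\geq k$, every $\Lc(A)$-formula $\varphi$ in $n$ blocks is constant above some $i\in X$.
  \end{claim}
  \begin{proof}[Proof of claim]
    \renewcommand{\qedsymbol}{$\square_{\text{claim}}$}
    We use induction on $n$. If $n=k$, then by \eqref{eq:limit} any $i\in X$ for which $A_i$ contains the parameters of $\varphi$ will do.

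    If $n>k$, write $\varphi$ as $\varphi(y,x)$, where $x$ consists of the last $k$ blocks, and take $\theta(y,x)$ from Lemma~\ref{lem:definable}. Then $\theta$ is a Boolean combination of finitely many $\Lc(A)$-formulas, each in $n-1$ of the $n$ blocks. The induction hypothesis applies to each of these, so $\theta$ is constant above some $i\in X$. Increase $i$ so that $A_i$ contains the parameters of $\varphi$ and $\theta$. For $s\in[X]^{n-k}$ and $u\in[X]^k$ with $i<s<u$, we have
    \[
      \varphi(a_s,a_u)\iff\varphi(a_s,c)\iff\theta(a_s,c)\iff\theta(a_s,a_u).
    \]
    The outer equivalences are \eqref{eq:limit} over $A_{\max s}$, and the middle one is the choice of $\theta$. Hence $\varphi$ is constant above $i$.
  \end{proof}

  There are at most $|T|+|B|+|\gamma|<\mu$ formulas over $B$ in finitely many blocks. Since $\mu$ is regular, a single $i\in X$ works in the claim for all of them. Let $Z=\{j\in X:j>i\}$. Then $a_s\equiv_Ba_t$ for all $s,t\in[Z]^n$ and all $n\geq k$. The same follows for $n<k$ by extending $s$ and $t$ to increasing $k$-tuples from $Z$.
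\end{proof}

\section{Two applications}

Nothing in this section is needed for Theorem~\ref{thm:main}. We first show that Watson's extension only requires a different choice of the set $X$. We use the following textbook fact. Its usual proof is by ramification, but that argument does not have to be repeated for types.

\begin{fact}[{\cite[Thm.~7.8]{Kanamori}}]\label{fact:weakly-compact}
  If $\mu$ is weakly compact, then $\mu$ is strongly inaccessible, and for each $n<\omega$ every map $[\mu]^n\to2$ is constant on $[X]^n$ for some $X\subseteq\mu$ of size $\mu$.
\end{fact}

\begin{thm}[{Watson \cite[Thm.~3.1]{Watson}}]\label{thm:weakly-compact}
  If $T$ has bounded $k$-splitting and $\mu>|T|+|B|+|\gamma|$ is weakly compact, then any sequence $(a_i)_{i<\mu}$ of $\gamma$-tuples has a $B$-indiscernible subsequence of length $\mu$.
\end{thm}
\begin{proof}
  Write each element of $[\mu]^{2k+1}$ as $i<u<v$ with $|u|=|v|=k$, and color it according to whether $a_u\equiv_{A_i}a_v$. Let $X$ be homogeneous of size $\mu$. There are fewer than $\mu$ types in $x$ over $A_{\min X}$, while $X$ contains $\mu$ successive $k$-tuples above $\min X$. Two of these have the same type, so $a_u\equiv_{A_i}a_v$ holds for all $i<u<v$ from $X$.

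  Any two $k$-tuples from $X$ above $i\in X$ can be compared with a third lying above both, so they have a common type $p_i$ over $A_i$. As before, a realization $c$ of $\bigcup_{i\in X}p_i$ satisfies \eqref{eq:limit}. To show that a final segment of $X$ indexes a $B$-indiscernible sequence, the proof of Theorem~\ref{thm:main} used only \eqref{eq:limit}, the unboundedness of $X$, and the regularity of $\mu$. It therefore applies unchanged.
\end{proof}

The second application concerns Lemma~\ref{lem:definable} itself. Part (1) below shows that the lemma characterizes bounded $k$-splitting, and it recovers \cite[Prop.~2.7]{Hanson}. Part (2) removes a factor of $2^{2^{|T|}}$ from the bound in \cite[Lem.~2.6]{Watson}.

\begin{prop}\label{prop:consequences}
  Suppose that $T$ satisfies the conclusion of Lemma~\ref{lem:definable}, and let $A$ be any set.
  \begin{enumerate}
  \item For any $\gamma$-tuples $c_0,\dots,c_{k-1}$, there is a $C\subseteq A$ with $|C|\leq|T|+|\gamma|$ over which $\tp(c_0;\dots;c_{k-1}/A)$ does not $k$-split.
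  \item If the blocks are finite, then any complete types $q_\ell(x_{\neq\ell})$ over $A$, for $\ell<k$, have at most $(|A|+|T|)^{|T|}$ common extensions in $S_x(A)$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Given $c$, choose a reduced $\Lc(A)$-formula $\theta_\varphi$ as in Lemma~\ref{lem:definable} for each $\Lc$-formula $\varphi(y,x)$ with $y$ finite.

  For (1), let $C$ be the set of parameters of all the $\theta_\varphi$. If $b,b'$ are from $A$ and $b\equiv_{Cc_{\neq\ell}}b'$ for all $\ell<k$, then $b$ and $b'$ agree on each $\theta_\varphi(y,c)$ and hence on each $\varphi(y,c)$.

  For (2), suppose that $c$ realizes every $q_\ell$. The $q_\ell$ decide $\theta_\varphi(b,x)$ for each $b$ from $A$, so $\tp(c/A)$ is determined by the map $\varphi\mapsto\theta_\varphi$. There are at most $(|A|+|T|)^{|T|}$ such maps.
\end{proof}

For $k=1$, the bound in (2) is the usual characterization of stability by counting types. This suggests a specific form of \cite[Question~2.8]{Hanson}.

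\begin{quest}
  Let $k>1$. If the bound in Proposition~\ref{prop:consequences}(2) holds over every set $A$, must $T$ have bounded $k$-splitting?
\end{quest}

\begin{thebibliography}{9}

\bibitem{Baumgartner}
James~E. Baumgartner.
\newblock Ineffability properties of cardinals {I}.
\newblock In {\em Infinite and Finite Sets}, volume~10 of {\em Colloquia Mathematica Societatis J{\'a}nos Bolyai}, pages 109--130. North-Holland, 1975.

\bibitem{ChernikovSimon}
Artem Chernikov and Pierre Simon.
\newblock Externally definable sets and dependent pairs.
\newblock {\em Israel Journal of Mathematics}, 194:409--425, 2013.

\bibitem{Friedman}
Harvey~M. Friedman.
\newblock Subtle cardinals and linear orderings.
\newblock {\em Annals of Pure and Applied Logic}, 107:1--34, 2001.

\bibitem{Hanson}
James~E. Hanson.
\newblock Indiscernible extraction at small large cardinals from a higher-arity stability notion, 2025.
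\newblock arXiv:2506.19147.

\bibitem{Kanamori}
Akihiro Kanamori.
\newblock {\em The Higher Infinite}.
\newblock Springer, second edition, 2003.

\bibitem{ParisHarrington}
Jeff Paris and Leo Harrington.
\newblock A mathematical incompleteness in {P}eano arithmetic.
\newblock In {\em Handbook of Mathematical Logic}, pages 1133--1142. North-Holland, 1977.

\bibitem{Shelah}
Saharon Shelah.
\newblock {\em Classification Theory and the Number of Non-Isomorphic Models}.
\newblock North-Holland, second edition, 1990.

\bibitem{Tong}
Mervyn Tong.
\newblock Homogeneous hypergraph regularity lemmas via $k$-strong honest definitions, 2026.
\newblock arXiv:2607.19202.

\bibitem{Watson}
Connor Watson.
\newblock Indiscernible extraction in theories with bounded $k$-splitting, 2026.
\newblock arXiv:2610.22002.

\end{thebibliography}

\end{document}
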